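\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\un}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ui}[1]{|\!|\!|\,#1\,|\!|\!|}

\begin{document}
\title[Sharp convexity and monotonicity of trace functionals]{Sharp convexity and monotonicity of a triple trace functional under positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that $\tr|B^{-p}AC^{-q}|^s$ is jointly convex in an optimal range of parameters, and monotone under certain Schwarz maps in a smaller range. For self-adjoint $A$ we prove a monotonicity inequality for every strictly positive map, in the whole convexity range and with the best constant for each map. We also find all jointly convex functions of the singular values of $B^{-p}AC^{-q}$. For general $A$ we determine the exact range of monotonicity, for Schatten norms and for weak majorization, under positive maps, Schwarz maps, their duals and $2$-positive maps.
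\end{abstract}
\maketitle

\section{Introduction}

A convexity theorem for a trace functional is often a monotonicity theorem applied to a partial trace, and one then asks how much positivity the latter requires. We answer this question for the functional studied by Zhang in \cite{Z}.

Let $M_n$ denote the complex $n\times n$ matrices and $M_n^{++}$ the positive definite ones. We write $\sigma(X)$ for the decreasing vector of singular values of $X$, $\|X\|_s$ for its Schatten (quasi-)norm, and $\prec_w$ for weak majorization. Vectors are padded with zeros when needed, and their powers are entrywise. Throughout, $\phi:M_n\to M_m$ is a linear map that is \emph{strictly positive}, meaning $\phi(M_n^{++})\subset M_m^{++}$, and $\phi^\dagger$ is its Hilbert--Schmidt adjoint. We call $\phi$ \emph{doubly substochastic} if $\phi(\un)\le\un$ and $\phi^\dagger(\un)\le \un$. A map $\psi$ is \emph{Schwarz} if $\psi(X)\psi(X)^*\le\psi(XX^*)$ for all $X$; this forces $\psi(\un)\le\un$. For $A\in M_n$, $B,C\in M_n^{++}$ and $p,q\in\R$, put
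\[
r:=1-p-q,\qquad W:=B^{-p}AC^{-q},\qquad W_\phi:=\phi(B)^{-p}\phi(A)\phi(C)^{-q}.
\]

By \cite[Theorem 1.1]{Z}, $\tr|W|^s$ is jointly convex in $(A,B,C)$ if $0<p,q\le1/2$, $r>0$ and $s\ge1/r$. (The fixed matrices $K_1,K_2$ appearing there are absorbed by the linear substitution $A\mapsto K_1AK_2$.) The monotonicity form \cite[Theorem 1.2]{Z} gives $\|W_\phi\|_s\le\|W\|_s$ when $\phi$ is unital, $\phi^\dagger$ is Schwarz and $2\le s\le1/(p+q)$.

\medskip

Our first theorem covers the whole convexity range. For self-adjoint $A$, it asks nothing of $\phi$ except that $W_\phi$ be defined.

\begin{thm}\label{thm:positive}
Let $0\le p,q\le1/2$, $r>0$ and $1/r\le s<\infty$. For every strictly positive $\phi:M_n\to M_m$, every $A=A^*\in M_n$ and all $B,C\in M_n^{++}$,
\begin{equation}\label{eq:main}
\tr|\phi(B)^{-p}\phi(A)\phi(C)^{-q}|^s\le\kappa\,\tr|B^{-p}AC^{-q}|^s,
\qquad \kappa:=\sup_{X\in M_n^{++}}\frac{\tr[\phi(X)^{rs}]}{\tr [X^{rs}]}.
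\end{equation}
The constant $\kappa$ is best possible for each $\phi$. If $\phi$ is $2$-positive, then \eqref{eq:main} holds for all $A\in M_n$.
\end{thm}

Thus $\phi$ decreases the functional on all such triples if and only if it does so on the triples $A=B=C$. Interpolation gives $\kappa\le\|\phi(\un)\|^{rs-1}\|\phi^\dagger(\un)\|$. So $\kappa\le1$ for all doubly substochastic maps, and for all trace preserving maps when $s=1/r$. For the partial trace $M_{2n}\to M_n$ one has $\kappa=2^{rs-1}$, and \eqref{eq:main} gives Zhang's convexity theorem. Self-adjointness is needed; see Remark \ref{rem:sa}.

\medskip

The proof, in Section \ref{sect:positive}, controls all the singular values of $W_\phi$. This leads to our second theorem, proved in Section \ref{sect:convex}.

\begin{thm}\label{thm:convex}
Fix $n\ge2$ and $p,q\in\R$, and let $F:[0,\infty)^n\to\R$ be symmetric and non-constant. Then
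\[
(A,B,C)\mapsto F\big(\sigma(B^{-p}AC^{-q})\big)
\]
is jointly convex on $M_n\times M_n^{++}\times M_n^{++}$ if and only if $0\le p,q\le1/2$, $r>0$, and $F_r(x):=F(x_1^r,\dots,x_n^r)$ is convex and non-decreasing in each variable.
\end{thm}

Here convexity of $F_r$ means joint convexity. For example, $\ui{|W|^s}$ is jointly convex for every unitarily invariant norm and every $s\ge1/r$.

\medskip

Our third theorem describes what happens without self-adjointness. We consider three settings and attach a number $d$ to each:
\begin{enumerate}
\item[(a)] $A=A^*$ and $B,C$ are arbitrary; $d:=0$.
\item[(b)] $B=C$ and $A$ is arbitrary; $d:=|p-q|$.
\item[(c)] $A,B,C$ are arbitrary; $d:=p+q$.
\end{enumerate}

\begin{thm}\label{thm:range}
Let $p,q\in\R$ and $0<s\le\infty$. Fix one of the settings {\rm(a)--(c)}, a row of the table below, and one of its two inequalities (with $s<\infty$ for the second). That inequality holds in all dimensions, for all triples of the setting and all doubly substochastic maps of the row, if and only if
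\begin{equation}\label{eq:range}
0\le p,q\le 1/2,\qquad 1/s\le r,
\end{equation}
and the condition in the table is satisfied.
\begin{center}
\renewcommand{\arraystretch}{1.2}\upshape
\begin{tabular}{l|c|c}
 & $\|W_\phi\|_s\le\|W\|_s$ & $\sigma(W_\phi)^s\prec_w\sigma(W)^s$\\ \hline
$\phi$ positive & $d=0$ & $d=0$\\
$\phi^\dagger$ Schwarz & $d\le1/s$ & $d=0$\\
$\phi$ Schwarz & $d\le r-1/s$ & $d\le r-1/s$\\
$\phi$ and $\phi^\dagger$ Schwarz & $d\le r$ & $d\le r$\\
$\phi$ $2$-positive & none & none
\end{tabular}
\end{center}
The conditions remain necessary if only unital trace preserving maps are allowed.
\end{thm}

In particular, for $p,q>0$ and the maps of \cite[Theorem 1.2]{Z}, the exact range is
\[
p+q\le 1/s\le 1-p-q.
\]
So the condition $s\ge2$ in that theorem can be relaxed, while $s\le1/(p+q)$ cannot. Sufficiency is proved in Section \ref{sect:schwarz} and necessity in Section \ref{sect:non}. Section \ref{sect:RZ} returns to the conjectures of Al-Rashed and Zegarli\'nski \cite{RZ} that motivated \cite{Z}, including their infinite-dimensional setting.

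\medskip

Let us compare with earlier work, most of which concerns trace preserving maps and $s=1/r$. Under positive maps, the case $B=C$, $p=q$ is the inequality behind data processing for sandwiched R\'enyi divergences \cite{Bei,MHR}; see also \cite[Theorem 5.1]{HJX}. The case $A=B$ is data processing for $\alpha$-$z$ R\'enyi divergences with $\alpha>1$, due for positive maps to Hiai and Jen\v cov\'a \cite{HJ}. Both involve only two matrices. For duals of Schwarz maps, the case $s=2$ is in \cite{CMH} and the case $q=0$ in \cite{CZ}. For $2$-positive maps, Le Merdy and Zadeh \cite{LZ} treat $B=C$ in dual form, and Roy \cite{Roy} interpolates with independent left and right weights. We therefore do not regard Schatten norm monotonicity under $2$-positive maps as new. Eigenvalue refinements of the two-variable convexity theorems were obtained by Zhou \cite{Zho}.

Direct interpolation does not give Theorem \ref{thm:positive}, because the analytic family through a self-adjoint $A$ leaves the self-adjoint matrices. We first separate the two weights using a block matrix lemma of Choi, and then interpolate with one weight at a time.

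\section{Monotonicity under positive maps}\label{sect:positive}

By the Russo--Dye theorem and duality, a positive map $\phi$ has norm $\|\phi(\un)\|$ for $\|\cdot\|_\infty$ and norm $\|\phi^\dagger(\un)\|$ for $\|\cdot\|_1$. We also use two facts from \cite[Chapter II]{Bha}. If $x,y$ are decreasing non-negative vectors with $\prod_{j\le k}x_j\le\prod_{j\le k}y_j$ for all $k$, then $x\prec_wy$. Symmetric, convex, non-decreasing functions are monotone for $\prec_w$.

The first lemma is Hirschman's three-lines theorem, in the form used in \cite{SBT,HKT}.

\begin{lem}\label{lem:lines}
Let $G$ be a bounded continuous $M_m$-valued function on $\{0\le\Re z\le1\}$, analytic in the interior, and let $0<\theta<1$. There are probability measures $\mu_0,\mu_1$ on $\R$ such that the vectors $x^{(l)}:=\int\sigma(G(l+iy))\,d\mu_l(y)$ satisfy
\[
\prod_{j\le k}\sigma_j(G(\theta))\le\prod_{j\le k}\big(x^{(0)}_j\big)^{1-\theta}\big(x^{(1)}_j\big)^{\theta},\qquad 1\le k\le m.
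\]
\end{lem}

\begin{proof}
The function $\sum_{j\le k}\log\sigma_j(G(z))=\log\|\wedge^kG(z)\|$ is subharmonic and bounded above. Its value at $\theta$ is therefore at most its integral against harmonic measure. This measure is $(1-\theta)\mu_0$ on the left line and $\theta\mu_1$ on the right line, with $\mu_0,\mu_1$ probability measures. Now apply Jensen's inequality to each $\log\sigma_j$.
\end{proof}

\begin{lem}[Choi \cite{Choi}]\label{lem:choi}
Let $P>0$ and $A=A^*$. For every positive map $\phi$,
\[
\begin{pmatrix}P&A\\A&Q\end{pmatrix}\ge0\quad\Longrightarrow\quad
\begin{pmatrix}\phi(P)&\phi(A)\\ \phi(A)&\phi(Q)\end{pmatrix}\ge0.
\]
\end{lem}

\begin{proof}
Let $\sum_j\lambda_jE_j$ be the spectral decomposition of $P^{-1/2}AP^{-1/2}$. The first matrix equals
\[
\sum_j\begin{pmatrix}1&\lambda_j\\ \lambda_j&\lambda_j^2\end{pmatrix}\otimes P^{1/2}E_jP^{1/2}
+\begin{pmatrix}0&0\\0&1\end{pmatrix}\otimes(Q-AP^{-1}A),
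\]
and every tensor factor is positive semi-definite. Apply $\mathrm{id}\otimes\phi$.
\end{proof}

The next inequality is the main step.

\begin{prop}\label{prop:key}
Let $0\le p,q\le1/2$ and $r>0$, and let $\mathcal A\subset M_n$ be a $*$-subalgebra containing $\un,A,B,C$. Suppose that $A=A^*$ or that $\phi$ is $2$-positive. Then for every unitarily invariant norm on $M_m$,
\begin{equation}\label{eq:key}
\ui{|W_\phi|^{1/r}}\le\max\big\{\ui{\phi(U|W|^{1/r}V)}:\ U,V\in\mathcal A\text{ unitary}\big\}.
\end{equation}
\end{prop}

\begin{proof}
Both sides are continuous in $(A,p,q)$. So we may assume that $0<p,q<1/2$ and, after adding a small real multiple of $\un$, that $A$ is invertible. Let $M$ be the right side of \eqref{eq:key}, and let $g$ be the symmetric gauge function of the norm. Write $W=U_0|W|$ and $Z:=|W|^{1/r}$, so that $U_0,Z\in\mathcal A$. Put
\[
R_1:=B^pU_0Z^{1/2-p},\qquad R_2:=C^qZ^{1/2-q},\qquad P:=R_1R_1^*,\qquad Q:=R_2R_2^*.
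\]
Since $R_1R_2^*=A$, we have $\left(\begin{smallmatrix}P&A\\A^*&Q\end{smallmatrix}\right)\ge0$. This block matrix stays positive under $\phi$, by Lemma \ref{lem:choi} or by $2$-positivity. Hence
\[
\begin{pmatrix}P'&W_\phi\\W_\phi^*&Q'\end{pmatrix}\ge0,\qquad
P':=\phi(B)^{-p}\phi(P)\phi(B)^{-p},\quad Q':=\phi(C)^{-q}\phi(Q)\phi(C)^{-q}.
\]
So $W_\phi=P'^{1/2}DQ'^{1/2}$ for a contraction $D$. Taking antisymmetric powers,
\begin{equation}\label{eq:horn}
\prod_{j\le k}\sigma_j(W_\phi)\le\prod_{j\le k}\sigma_j(P')^{1/2}\sigma_j(Q')^{1/2},\qquad 1\le k\le m.
\end{equation}

To estimate $P'$, consider
\[
G(z):=\phi(B)^{-z/2}\,\phi\big(B^{z/2}U_0Z^{1-z}U_0^*B^{z/2}\big)\,\phi(B)^{-z/2}.
\]
This function is entire and bounded on the strip, and $G(2p)=P'$. The map
\begin{equation}\label{eq:unital}
X\mapsto\phi(B)^{-1/2}\phi(B^{1/2}XB^{1/2})\phi(B)^{-1/2}
\end{equation}
is positive and unital, so it contracts the operator norm. Imaginary powers are unitary, and thus $\|G(1+iy)\|\le1$. On the other line,
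\[
\sigma(G(iy))=\sigma(\phi(U_yZV_y)),\qquad U_y:=B^{iy/2}U_0,\quad V_y:=Z^{-iy}U_0^*B^{iy/2},
\]
where $U_y,V_y$ are unitaries of $\mathcal A$. Lemma \ref{lem:lines} and the convexity of $g$ give a decreasing vector $x$ with
\[
g(x)\le M,\qquad \prod_{j\le k}\sigma_j(P')\le\prod_{j\le k}x_j^{1-2p}\quad(1\le k\le m).
\]
Replacing $(B,p,U_0)$ by $(C,q,\un)$ gives a vector $x'$ with the same properties for $Q'$ and the exponent $1-2q$.

Let $\lambda:=(1-2p)/(2r)$, so that $1-\lambda=(1-2q)/(2r)$. By \eqref{eq:horn},
\[
\prod_{j\le k}\sigma_j(W_\phi)^{1/r}\le\prod_{j\le k}x_j^{\lambda}(x_j')^{1-\lambda}\le\prod_{j\le k}\big(\lambda x_j+(1-\lambda)x_j'\big).
\]
Therefore $g(\sigma(W_\phi)^{1/r})\le g(\lambda x+(1-\lambda)x')\le M$.
\end{proof}

We also need a Riesz--Thorin lemma. For $1\le k\le\infty$ and $1\le s\le\infty$, let $\|X\|_{s,k}$ be the $\ell_s$-norm of the first $k$ singular values of $X$; thus $\|X\|_{s,\infty}=\|X\|_s$. Given $\phi,B,C$, define
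\[
T_{p,q}(X):=\phi(B)^{-p}\phi(B^pXC^q)\phi(C)^{-q},\qquad p,q\in\C,
\]
so that $T_{p,q}(W)=W_\phi$. Let $\mathcal R_k$ be the set of $(p,q,t)\in\R^2\times[0,1]$ for which $T_{p,q}$ is a contraction for $\|\cdot\|_{1/t,k}$.

\begin{lem}\label{lem:RT}
Each $\mathcal R_k$ is convex. If $B=C$, then $(\frac12,\frac12,0)\in\mathcal R_k$.
\end{lem}

\begin{proof}
The second assertion holds because $T_{1/2,1/2}$ is then the map \eqref{eq:unital}. For the first, let $p(z),q(z),t(z)$ be affine with $(p(l),q(l),t(l))\in\mathcal R_k$ for $l=0,1$, and let $0<\theta<1$. It suffices to test on invertible $X=U|X|$ with $\|X\|_{1/t(\theta),k}=1$. Put $X(z):=U|X|^{t(z)/t(\theta)}$, or $X(z):=X$ if $t\equiv0$, and let $G(z):=T_{p(z),q(z)}(X(z))$. By unitary invariance,
\[
\|G(l+iy)\|_{1/t(l),k}\le\|X(l+iy)\|_{1/t(l),k}=1.
\]
By Minkowski's inequality, the first $k$ entries of the vector $x^{(l)}$ in Lemma \ref{lem:lines} have $\ell_{1/t(l)}$-norm at most $1$. That lemma gives $\sigma(G(\theta))\prec_w(x^{(0)})^{1-\theta}(x^{(1)})^\theta$, and H\"older's inequality yields $\|G(\theta)\|_{1/t(\theta),k}\le1$.
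\end{proof}

The last lemma is the matrix case of a result of Coine, Laforge and Ricard \cite[Corollary 2.6]{CLR}. We include the argument, which is a noncommutative Schur test as in their paper.

\begin{lem}\label{lem:schur}
For $1\le a<\infty$, the norm of a positive map $\phi$ with respect to $\|\cdot\|_a$ equals $N_+:=\max\{\|\phi(X)\|_a:X\ge0,\ \|X\|_a=1\}$.
\end{lem}

\begin{proof}
For $a=1$ both numbers equal $\|\phi^\dagger(\un)\|$. Let $a>1$. After adding $\eps\tr(\cdot)\un$ to $\phi$ and rescaling, we may assume that $N_+=1$ and that $\phi,\phi^\dagger$ send non-zero positive semi-definite matrices to positive definite ones. Let $X$ be a maximizer, and put $Y:=\phi(X)$ and $Z:=\phi^\dagger(Y^{a-1})>0$. For $X'\ge0$,
\[
\tr[ZX']=\tr[Y^{a-1}\phi(X')]\le\|X'\|_a,
\]
with equality at $X'=X$. The equality case of H\"older's inequality gives $Z=X^{a-1}$, so $X>0$.

Take $B=C=X$ and $b:=(1-a)/2$. The positive map $T_{b,b}$ preserves the trace, since $\tr T_{b,b}(X')=\tr[ZX^bX'X^b]=\tr X'$. Hence $(b,b,1)\in\mathcal R_\infty$. By Lemma \ref{lem:RT},
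\[
(0,0,\tfrac1a)=\tfrac1a(b,b,1)+(1-\tfrac1a)(\tfrac12,\tfrac12,0)\in\mathcal R_\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $a:=rs\ge1$. By Lemma \ref{lem:schur}, for all unitaries $U,V$,
\[
\|\phi(U|W|^{1/r}V)\|_a^a\le\kappa\,\big\||W|^{1/r}\big\|_a^a=\kappa\tr|W|^s.
\]
So \eqref{eq:main} follows from Proposition \ref{prop:key} for the norm $\|\cdot\|_a$. For $A=B=C=X$ we have $W=X^r$ and $W_\phi=\phi(X)^r$, so $\kappa$ cannot be lowered.
\end{proof}

\begin{rem}\label{rem:sa}
Let $p,q>0$, and suppose that a given $A$ satisfies \eqref{eq:main} for the transposition and all $B,C$. This says $\|B^{-p}A^*C^{-q}\|_s\le\|B^{-p}AC^{-q}\|_s$. Letting $B^{-p}\to uu^*$ and $C^{-q}\to vv^*$ gives $|u^*A^*v|\le|u^*Av|$ for all vectors $u,v$, and exchanging $u,v$ gives equality. By polarization, $A^*\otimes\overline{A^*}=A\otimes\overline A$. Hence $A$ is a scalar multiple of a self-adjoint matrix.
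\end{rem}

\section{Convexity results}\label{sect:convex}

The restrictions on $p$ and $q$ come from the following variant of a standard argument; compare \cite[Theorem 3.1]{AH}.

\begin{lem}\label{lem:omega}
Let $n\ge2$ and $p\in\R$. If the set
\[
\Omega_p:=\{(v,B)\in\C^n\times M_n^{++}:\|B^{-p}v\|\le1\}
\]
is midpoint convex, then $0\le p\le1/2$.
\end{lem}

\begin{proof}
The set is relatively closed, hence convex. Let $(v,B)\in\Omega_p$ and $H\ge0$. Since $(0,B+H/\eps)\in\Omega_p$, we have $((1-\eps)v,B+H)\in\Omega_p$ for $0<\eps<1$. Letting $\eps\to0$ shows that $(B+H)^{-2p}\le B^{-2p}$. Thus $x^{2p}$ is matrix monotone of order $n\ge2$, which holds only for $0\le2p\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Assume the stated conditions. Take two triples $(A_i,B_i,C_i)$, with associated matrices $W_i$, and let $0<\lambda<1$. Apply Proposition \ref{prop:key} to their direct sum, with $\mathcal A=M_n\oplus M_n$, the Ky Fan norms, and the completely positive map $\phi(X)=\lambda X_{11}+(1-\lambda)X_{22}$ on $2\times2$ block matrices. The unitaries of $\mathcal A$ are block diagonal, so the triangle inequality gives
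\[
\sigma(W_\phi)^{1/r}\prec_w\lambda\,\sigma(W_1)^{1/r}+(1-\lambda)\,\sigma(W_2)^{1/r}.
\]
Here $W_\phi$ is the matrix associated with the convex combination of the two triples. Applying $F_r$, which is convex and monotone for $\prec_w$, proves joint convexity.

Conversely, assume joint convexity. Taking $B=C=\un$ and $A$ real diagonal shows that $F(|x_1|,\dots,|x_n|)$ is convex on $\R^n$. So $F$ is continuous, convex and non-decreasing. Put $h(t):=F(t,0,\dots,0)$. By symmetry and convexity, $h(0)\le F(x)\le h(\sum_jx_j)$. Hence $h$ is non-constant, and so it is strictly increasing for large $t$.

Taking $A=ve_1^*$ and $C=\un$ shows that $h(\|B^{-p}v\|)$ is convex in $(v,B)$. A sufficiently high sublevel set of this function is $\Omega_p$, up to rescaling $v$. Lemma \ref{lem:omega} gives $0\le p\le1/2$, and passing to adjoints gives $0\le q\le1/2$.

If $r=0$, the triples $(te_1e_1^*,b\un,b\un)$ show that $h(t/b)$ is convex in $(t,b)$. At the midpoint of $(2t,2)$ and $(0,2\eps)$ this gives $2h(t/(1+\eps))\le h(t)+h(0)$. Letting $\eps\to0$ makes $h$ constant, a contradiction. So $r>0$. Finally, the triples $A=B=C=\diag(x)$ and continuity show that $F_r$ is convex.
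\end{proof}

\section{Monotonicity under Schwarz maps and their duals}\label{sect:schwarz}

We first collect some points of the sets $\mathcal R_k$. Part (3) below is the tracial inequality of Carlen and M\"uller-Hermes \cite{CMH}.

\begin{lem}\label{lem:vertices}
Let $\phi$ be doubly substochastic, and let $p_0,q_0\ge0$ with $p_0+q_0=1/2$.
\begin{enumerate}
\item The points $(0,0,0)$ and $(0,0,1)$ belong to every $\mathcal R_k$.
\item If $\phi$ is Schwarz, then $(p_0,q_0,0)$ belongs to every $\mathcal R_k$.
\item If $\phi^\dagger$ is Schwarz, then $(p_0,q_0,\frac12)\in\mathcal R_\infty$.
\item If $\phi$ and $\phi^\dagger$ are Schwarz, then $(p_0,q_0,\frac12)$ belongs to every $\mathcal R_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\phi$ contracts $\|\cdot\|_1$ and $\|\cdot\|_\infty$, and for finite $k$ we have $\|X\|_{1,k}=\min\{\|Y\|_1+k\|Z\|:X=Y+Z\}$.

For the other parts, Lemma \ref{lem:RT} and passage to adjoints reduce us to $(p_0,q_0)=(\frac12,0)$. Thus $W=B^{-1/2}A$ and $W_\phi=\phi(B)^{-1/2}\phi(A)$.

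(2) If $AA^*\le B$, then $\phi(A)\phi(A)^*\le\phi(AA^*)\le\phi(B)$.

(3) Choose a projection $E$ of rank at most $k$ with $\|W_\phi E\|_2=\|W_\phi\|_{2,k}=:L$. For $\eps>0$, put
\[
X:=\phi(B)^{-1/2}W_\phi E,\qquad H:=\phi^\dagger(XX^*)+\eps\un,\qquad D:=H^{-1/2}\phi^\dagger(X).
\]
Then $\tr[HB]=L^2+\eps\tr B$, and $\|D\|\le1$ because $\phi^\dagger$ is Schwarz. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
L^2=\tr[X^*\phi(A)]=\tr[D^*H^{1/2}B^{1/2}W]\le(L^2+\eps\tr B)^{1/2}\|WD^*\|_2.
\end{equation}
Since $\|WD^*\|_2\le\|W\|_2$, taking $k=\infty$ and $\eps\to0$ proves (3).

(4) Keep this notation with $k<\infty$, and let $Y:=H^{-1}\phi^\dagger(X)$. Then $\|D\|_2^2=\tr[X^*\phi(Y)]$, and $X$ has rank at most $k$. As $\phi$ is Schwarz,
\[
\|D\|_2^4\le k\|X^*\phi(Y)\|_2^2\le k\tr[XX^*\phi(YY^*)]\le k\tr[HYY^*]=k\|D\|_2^2.
\]
So $0\le D^*D\le\un$ and $\tr[D^*D]\le k$. Ky Fan's maximum principle gives $\|WD^*\|_2^2=\tr[|W|^2D^*D]\le\|W\|_{2,k}^2$. Insert this in \eqref{eq:CS} and let $\eps\to0$.
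\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}, sufficiency]
Suppose first that $A=A^*$ or that $\phi$ is $2$-positive, and let $r>0$. Proposition \ref{prop:key} for the Ky Fan norms and Lemma \ref{lem:vertices}(1) give
\[
\sigma(W_\phi)^{1/r}\prec_w\sigma(W)^{1/r}.
\]
Both inequalities follow for all $s\ge1/r$. The case $r=0$, $s=\infty$ follows by continuity.

It remains to treat the first four rows in settings (b) and (c). Put $t:=1/s$. Let $\ell:=\min\{p,q\}$ in (b) and $\ell:=0$ in (c). Then $(p-\ell,q-\ell)=2d\,(p_0,q_0)$ for some $p_0,q_0\ge0$ with $p_0+q_0=1/2$. The condition in the table allows us to write
\[
d=d_1+d_2,\qquad 0\le d_1\le t,\qquad 0\le d_2\le r-t.
\]
Here $d_2=0$ unless $\phi$ is Schwarz, and $d_1=0$ unless $\phi^\dagger$ is Schwarz. For the majorization column, $d_1=0$ unless both maps are Schwarz. Now
\begin{align*}
(p,q,t)={}&2\ell\,(\tfrac12,\tfrac12,0)+2d_1\,(p_0,q_0,\tfrac12)+2d_2\,(p_0,q_0,0)\\
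&+(t-d_1)(0,0,1)+(r-t-d_2)(0,0,0).
\end{align*}
The coefficients are non-negative, and their sum is $2\ell+d+r=1$. By Lemmas \ref{lem:RT} and \ref{lem:vertices}, $(p,q,t)$ belongs to $\mathcal R_\infty$ under the conditions of the norm column, and to every $\mathcal R_k$ under those of the majorization column.
\end{proof}

\section{Non-monotonicity results}\label{sect:non}

The counterexamples are built from the maps
\[
\tau_{\eps,\delta}\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}
:=\begin{pmatrix}(1-\eps)x_{11}+\eps x_{22}&\delta x_{21}\\ \delta x_{12}&\eps x_{11}+(1-\eps)x_{22}\end{pmatrix},
\]
which are unital and equal to their adjoints. Throughout this section $\eps=1/N$ for an integer $N\ge4$. Put $\tau:=\tau_{\eps,1-2\eps}$, that is, $\tau(x)=(1-2\eps)x^T+\eps(\tr x)\un_2$. Write $X\in M_{2N}$ as an $N\times N$ matrix of $2\times2$ blocks $X_{ij}$, and define
\begin{gather*}
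\omega(X):=\frac1{2(N-1)}\sum_{j\ge2}\tr X_{jj},\\
\chi(X):=\eps\,\tau(X_{11})+(1-\eps)\,\omega(X)\un_2,\qquad \psi(X):=\chi(X)^{\oplus N}.
\end{gather*}
The map $\psi$ is positive, unital and trace preserving on $M_{2N}$, and
\begin{equation}\label{eq:dual}
\psi^\dagger(x^{\oplus N})=\tau(x)\oplus\tfrac12(\tr x)\un_{2N-2},\qquad x\in M_2.
\end{equation}

\begin{lem}\label{lem:examples}
The maps $\rho:=\tau_{\eps,\sqrt\eps}$ and $\psi$ are Schwarz.
\end{lem}

For $\eps=1/4$, $\rho$ is Choi's example \cite{Choi}; such qubit maps are studied in \cite{CB}.

\begin{proof}
For a unital positive map, the difference of the two sides of the Schwarz inequality is unchanged when a multiple of $\un$ is added to the argument. For $\rho$ we may therefore take $x=\left(\begin{smallmatrix}u&v\\w&-u\end{smallmatrix}\right)$. Multiplying out,
\[
\rho(xx^*)-\rho(x)\rho(x)^*=(1-\eps)\,yy^*,\qquad
y:=\begin{pmatrix}2\sqrt\eps\,\bar u&\bar v\\ \bar w&-2\sqrt\eps\,\bar u\end{pmatrix}.
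\]
For $\psi$ we may assume $\omega(X)=0$. Since $\tau(x)\tau(x)^*\le\|x\|^2\un\le\eps^{-1}\tau(xx^*)$,
\[
\chi(X)\chi(X)^*=\eps^2\tau(X_{11})\tau(X_{11})^*\le\eps\,\tau(X_{11}X_{11}^*)\le\chi(XX^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}, necessity]
The majorization inequality implies the norm inequality both for $s$ and for $\infty$. So it suffices to treat the norm column.

\emph{Step 1: the conditions \eqref{eq:range}.} We use only unital completely positive trace preserving maps, and triples with both $A=A^*$ and $B=C$. This step therefore applies to every row and setting.

On $M_2$, take $\phi(X)=\frac12(\tr X)\un$, $A=\diag(1,0)$ and $B=\diag(1,\eps)$. Then $\|W\|_s=1$, while $\|W_\phi\|_s\to2^{1/s-r}$ as $\eps\to0$. Hence $1/s\le r$.

Next take $\phi(X)=\frac12(X+SXS)$, where $S$ exchanges the summands of $\C^n\oplus\C^n$. Applying the inequality to direct sums shows that the sublevel sets of $(A,B)\mapsto\|B^{-p}AB^{-q}\|_s$, with $A=A^*$, are midpoint convex. For fixed $c>0$, restrict to
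\[
A=c^q\begin{pmatrix}0&v\\v^*&0\end{pmatrix},\qquad B=\begin{pmatrix}D&0\\0&c\end{pmatrix},\qquad v\in\C^2,\ D\in M_2^{++}.
\]
The singular values of $B^{-p}AB^{-q}$ are $\|D^{-p}v\|$, $c^{q-p}\|D^{-q}v\|$ and $0$. If $p=q$ the first two agree, and otherwise we let $c^{q-p}\to0$. In both cases $\Omega_p$ is midpoint convex, so $0\le p\le1/2$ by Lemma \ref{lem:omega}. By symmetry, $0\le q\le1/2$.

\emph{Step 2: the conditions on $d$.} In setting (a) they follow from \eqref{eq:range}. In (b) and (c) we may assume $p\ge q$, by passing to adjoints. Let
\[
A_0:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad B_0:=\diag(1,\eps),\qquad
C_0:=\begin{cases}B_0&\text{in (b)},\\ \diag(\eps,1)&\text{in (c)}.\end{cases}
\]
In both settings,
\begin{equation}\label{eq:flip}
\|B_0^{-p}A_0^TC_0^{-q}\|_s=\eps^{-d}\,\|B_0^{-p}A_0C_0^{-q}\|_s.
\end{equation}
Moreover $\tau_{\eps,\delta}(A_0)=\delta A_0^T$. The matrix $\tau_{\eps,\delta}(B_0)$ is diagonal and lies between $B_0/2$ and $2B_0$, and likewise for $C_0$. We now compute $R:=\|W_\phi\|_s/\|W\|_s$ in four examples, writing $\asymp$ for equality up to positive factors bounded above and below independently of $\eps$. In each case $R$ must stay bounded as $\eps\to0$.

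\emph{Positive maps.} The transposition, applied to $(A_0,B_0,C_0)$, gives $R=\eps^{-d}$ by \eqref{eq:flip}. Hence $d=0$.

\emph{Maps with Schwarz dual.} Apply $\phi=\psi^\dagger$ to $(A_0^{\oplus N},B_0^{\oplus N},C_0^{\oplus N})$. Then $W$ has $N$ equal blocks, whereas by \eqref{eq:dual} only the first block of $W_\phi$ is non-zero. So $R\asymp\eps^{1/s-d}$, and $d\le1/s$.

\emph{Schwarz maps.} Apply $\phi=\psi$ to $(A,B,C)=(A_0\oplus0,\,B_0\oplus\eps^2\un,\,C_0\oplus\eps^2\un)$. Here $\chi(A)=\eps(1-2\eps)A_0^T$. The matrix $\chi(B)$ is diagonal and lies between $\eps B_0/2$ and $3\eps B_0$, and likewise for $C$. Now $W$ has one non-zero block and $W_\phi$ has $N$ equal blocks. So $R\asymp\eps^{r-1/s-d}$, and $d\le r-1/s$.

\emph{Schwarz maps with Schwarz dual.} Applying $\rho=\rho^\dagger$ to $(A_0,B_0,C_0)$ gives $R\asymp\eps^{1/2-d}$, so $d\le1/2$. In setting (c) we have $r=1-d$, and this is the condition $d\le r$. In setting (b), $d\le r$ already follows from $p,q\le1/2$.
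\end{proof}

\begin{rem}
Step 2 shows more: if \eqref{eq:range} holds and a condition in the norm column fails, then the norm inequality is false with any constant independent of the map, the triple and the dimension.
\end{rem}

\section{On the conjectures of Al-Rashed and Zegarli\'nski}\label{sect:RZ}

Conjectures I and II of \cite{RZ}, as corrected in \cite{Z}, concern the monotonicity of
\[
(P,X)\mapsto\tr|P^{\alpha/s}XP^{\beta/s}|^s
\]
under unital completely positive trace preserving maps, for $\alpha,\beta\le0$ with $\alpha+\beta=-1$. For matrices, Zhang proved it when $s\ge2$ and disproved it when $1\le s<2$.

Theorem \ref{thm:range}, with $(p,q)=(-\alpha/s,-\beta/s)$, settles all real $\alpha,\beta$. Monotonicity holds exactly when
\[
-s/2\le\alpha,\beta\le0\qquad\text{and}\qquad\alpha+\beta\ge1-s.
\]
In this range it extends to all unital maps with Schwarz dual if and only if $|\alpha-\beta|\le1$. For self-adjoint $X$ it extends to all unital positive trace preserving maps.

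The conjectures were originally posed on infinite-dimensional Hilbert spaces. For bounded operators $A$ and $B,C\ge0$, put
\[
N_\eps(A,B,C):=\|(B+\eps)^{-p}A(C+\eps)^{-q}\|_s\in[0,\infty].
\]
For $p,q\ge0$ this increases as $\eps\downarrow0$, and the limit gives a meaning to $\|B^{-p}AC^{-q}\|_s$.

\begin{prop}
Assume \eqref{eq:range}. Let $\mathcal H,\mathcal K$ be separable Hilbert spaces, and let $\Phi:B(\mathcal H)\to B(\mathcal K)$ be normal and positive, with $\Phi(\un)\le\un$ and $\tr\Phi(X)\le\tr X$ for $X\ge0$. If $A=A^*$ or $\Phi$ is $2$-positive, then
\[
N_\eps(\Phi(A),\Phi(B),\Phi(C))\le N_\eps(A,B,C),\qquad\eps>0.
\]
\end{prop}

\begin{proof}
In finite dimensions and for strictly positive $\Phi$, this follows from Theorem \ref{thm:range}, because $\Phi(X+\eps)\le\Phi(X)+\eps$ for $X=B,C$, and $x^{-2p},x^{-2q}$ are operator decreasing. Strict positivity is then removed by continuity.

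In general, let $E,E'$ be finite rank projections on $\mathcal H,\mathcal K$. By the operator Jensen inequality for $x^{2p}$ and $x^{2q}$, the operators
\[
J_1:=(B+\eps)^pE(EBE+\eps)^{-p},\qquad J_2:=(C+\eps)^qE(ECE+\eps)^{-q}
\]
are contractions. Since
\[
(EBE+\eps)^{-p}EAE(ECE+\eps)^{-q}=J_1^*(B+\eps)^{-p}A(C+\eps)^{-q}J_2,
\]
compression by $E$ does not increase $N_\eps$. By the finite-dimensional case, neither does the map $X\mapsto E'\Phi(EXE)E'$. Let $E\uparrow\un$ and use normality. Then let $E'\uparrow\un$, using strong continuity of the functional calculus on bounded sets and lower semicontinuity of $\|\cdot\|_s$ under strong convergence.
\end{proof}

\end{document}
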